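\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Pitchfork bifurcation along a parameter ramp:\\ a complete classification of stationary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We classify the stationary solutions of $u_t=u_{xx}+cu_x+\mu(x)u-u^3$ on the line, for every speed $c$ and for a class of ramps that contains $\mu=-x$ and $\mu=-\tanh(\eps x)$ for all $\eps>0$. No condition is placed on the sign, monotonicity, or growth of the solution. For $0<c<2\sqrt{\mu(-\infty)}$ and each $k\geq0$, there is exactly one front with $k$ zeros, and it is nondegenerate with Morse index $k$. These fronts, their negatives, and zero are the only stationary solutions. For $c\leq0$ the monotone front is the only front, and for $c\geq2\sqrt{\mu(-\infty)}$ only the zero solution remains. In particular, a positive drift in the Painlev\'e-II equation replaces the Ablowitz--Segur continuum by a sequence of sign-changing analogues of the Hastings--McLeod solution.
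\end{abstract}

\section{Introduction}

A directional quench destabilizes a medium behind a moving interface, and a basic question is which coherent structures can travel with that interface; see \cite{GS} for a review. For a pitchfork bifurcation, the model problem in the frame of the quench is
\begin{equation}\label{e:pde}
u_t=u_{xx}+cu_x+\mu(x)u-u^3,\qquad x\in\R,
\end{equation}
where $c$ is the speed and the ramp $\mu$ decreases through zero at $x=0$.

For $\mu=-\tanh(\eps x)$ with $\eps$ small, Goh, Kaper, Scheel, and Vo \cite{GKSV} constructed a stable monotone front when $c=0$ and when $c\in(0,2)$ is fixed. Between these two regimes lies the critical scaling $c\sim\eps^{1/3}$, which is governed by the linear ramp $\mu=-x$. For that ramp, Goh, Kaper, and Scheel \cite[Theorem 1.1]{GKS} proved that for every $c\in\R$ there is a unique \emph{monotonically decreasing} stationary solution with
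\[
\lim_{x\to-\infty}\bigl(u(x)-\sqrt{-x}\bigr)=0,\qquad \lim_{x\to\infty}u(x)=0.
\]
At $c=0$ it is, up to normalization, the Hastings--McLeod solution of Painlev\'e-II \cite{HM}. Monotonicity is used in \cite{GKS} to show that the linearization is invertible, and their continuation argument rests on this.

In this article we drop both the monotonicity and the conditions at infinity, and we determine all stationary solutions. We work with ramps that satisfy the following hypothesis.
\begin{itemize}
\item[(H)] $\mu\in C^2(\R)$, $\mu(0)=0$, $\mu'$ is negative and bounded, and $|\mu'(x)|\geq|\mu'(-r)|$ whenever $|x|\leq r$.
\end{itemize}
Every odd $C^2$ ramp with $\mu'<0$ that is concave on $x<0$ satisfies (H). This includes $\mu=-x$ and $\mu=-\tanh(\eps x)$ for every $\eps>0$. We set
\[
c_*=2\sqrt{\mu(-\infty)}\in(0,\infty],
\]
so that $c_*=\infty$ for the linear ramp and $c_*=2$ for the hyperbolic tangent.

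\begin{definition}
A \emph{stationary solution} is any time-independent solution $u\in C^2(\R)$ of \eqref{e:pde}. It is a \emph{front} if $u(x)\to0$ as $x\to\infty$ and $u(x)-\sqrt{\mu(x)}\to0$ as $x\to-\infty$.
\end{definition}

Our main result is the following.

\begin{theorem}[Classification of Stationary Solutions]\label{t:1}
Assume \emph{(H)}.
\begin{enumerate}
\item[(i)] If $0<c<c_*$, then for each integer $k\geq0$ there is exactly one front $u_k$ with precisely $k$ zeros. The stationary solutions are $0,\pm u_0,\pm u_1,\pm u_2,\dots$, and there are no others.
\item[(ii)] If $c\leq0$, there is exactly one front $u_0$, and it has no zeros. The stationary solutions form a smooth family $u(\cdot;\alpha)$, $|\alpha|\leq\alpha_0$, with endpoints $\pm u_0$, and $|u(\cdot;\alpha)|\leq(|\alpha|/\alpha_0)\,u_0$.
\item[(iii)] If $c\geq c_*$, the only stationary solution is $0$.
\end{enumerate}
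\end{theorem}

For the linear ramp, the monotonicity assumption in the uniqueness theorem of \cite{GKS} can therefore be removed precisely when $c\leq0$. The next proposition gives further information.

\begin{proposition}[Qualitative Properties of the Fronts]\label{p:1}
The fronts of Theorem \ref{t:1} have the following properties.
\begin{enumerate}
\item[(A)] \emph{Morse index:} The self-adjoint operator $\mathcal L_k=\partial_x^2+c\partial_x+\mu-3u_k^2$ on $L^2(\rme^{cx}\rmd x)$ has a bounded inverse. Its positive spectrum consists of exactly $k$ simple eigenvalues.
\item[(B)] \emph{Shape:} We have $u_0>0$ and $\partial_xu_0<0$. For $k\geq1$ we have $|u_k|<u_0$, and $\log|u_k|$ is strictly concave on every nodal interval other than the rightmost one.
\item[(C)] \emph{Position of zeros:} The $j$-th zero of $u_k$, counted from the right, increases strictly with $k\geq j$. For $\mu=-x$ it converges to $a_j-c^2/4$ as $k\to\infty$, where $a_j$ is the $j$-th zero of the Airy function $\mathrm{Ai}$.
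\item[(D)] \emph{Critical scaling:} Let $u_k^\eps(x;c)$ and $u_k^{\rm lin}(x;c)$ be the fronts for $\mu=-\tanh(\eps x)$ and $\mu=-x$, respectively. If $c>0$ and $k\geq0$, or if $c\leq0$ and $k=0$, then
\[
\eps^{-1/3}u_k^\eps(\eps^{-1/3}x;\eps^{1/3}c)\to u_k^{\rm lin}(x;c)\quad\text{in }C^2_{\rm loc}(\R)\text{ as }\eps\to0.
\]
\end{enumerate}
\end{proposition}

For $k=0$, property (D) proves at leading order the inner description that was anticipated, and supported numerically, in \cite{GKS}. We also show that some condition on the shape of the ramp is needed.

\begin{proposition}[Failure of Uniqueness for General Ramps]\label{p:2}
There is a smooth bounded ramp with $\mu(0)=0$ and $\mu'<0$ for which \eqref{e:pde} with $c=1$ has at least two fronts with exactly one zero.
\end{proposition}

For $c=0$ and $\mu=-x$, the structure in Theorem \ref{t:1}(ii) is classical \cite{HM}, and the interior members of the family are the Ablowitz--Segur solutions. Other non-integrable extensions of the Hastings--McLeod solution are studied in \cite{CD,HJ}, and step-like quenches in \cite{MS}. The rotation of solutions beyond $\mu=c^2/4$, which makes sign changes possible, already appears in \cite{GKSV}.

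The main content of Theorem \ref{t:1}(i) is the exact count. It resembles the count of Chafee and Infante \cite{CI} for constant coefficients on an interval, but there is no first integral here. Instead, we follow the derivative of the solution with respect to a shooting parameter by means of Wronskians. This strategy goes back to Coffman \cite{Co} and Kwong \cite{Kw}, and Tang \cite{Ta} carried it out for sign-changing radial solutions of $\Delta u-u+|u|^{p-1}u=0$. The new ingredients are the monotone quantity \eqref{e:N}, the estimate that makes it positive (Lemma \ref{l:start}), and the energy estimate in Lemma \ref{l:gain}.

\paragraph{Outline of the proof.} We proceed in five steps:
\begin{enumerate}
\item show that all stationary solutions lie in one shooting family $u(\cdot;\alpha)$, and that a solution blows up if it loses log-concavity where $\mu\geq0$;
\item find an invariant cone for $\partial_\alpha u$ when $c>0$, which shows that all zeros move monotonically with $\alpha$ and that all fronts are transverse;
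\item construct the monotone front, and use it to settle the case $c\leq0$;
\item show for $c>0$ that stationary solutions have finitely many zeros, and that zeros escape to infinity one at a time as $\alpha$ varies;
\item count zeros along the shooting family.
\end{enumerate}
Step 1 is carried out in Section \ref{s:2}, step 2 in Section \ref{s:3}, step 3 in Section \ref{s:4}, and steps 4 and 5 in Section \ref{s:5}. Section \ref{s:6} proves Propositions \ref{p:1} and \ref{p:2}, and Section \ref{s:7} contains a summary and open questions.

\section{A priori bounds and asymptotics at \texorpdfstring{$x=\pm\infty$}{infinity}}\label{s:2}

From now on we use the variable $y=-x$, write $q(y)=\mu(-y)$, and let primes denote $\rmd/\rmd y$. The stationary equation is
\begin{equation}\label{e:ode}
u''-cu'+qu-u^3=0.
\end{equation}
Hypothesis (H) says that $q(0)=0$, that $q'$ is bounded, and that $q'(s)\geq q'(r)>0$ for $|s|\leq r$. Hence
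\begin{equation}\label{e:q}
|q(y)|\leq C|y|,\qquad q''\leq0\ \text{ on }[0,\infty),\qquad q(-r)\leq-q(r)\ \text{ for }r\geq0.
\end{equation}
For a solution $u$ we use throughout the notation
\[
\rho=\rme^{-cy},\qquad m=u^2,\qquad h=u'/u,\qquad w=\rho^{1/2}u,
\]
so that
\begin{equation}\label{e:hw}
h'=-h^2+ch-q+m,\qquad w''=\left(\tfrac{c^2}{4}-q+m\right)w.
\end{equation}
We also use the familiar device of dividing by a reference solution, as in \cite{LM}. If $v$ is a second solution and $U=u/v$, then
\begin{equation}\label{e:U}
(\rho v^2U')'=\rho v^4\,U(U^2-1)\qquad\text{wherever }v\neq0.
\end{equation}
All zeros of a nonzero solution are simple. We say that a solution \emph{blows up} if its maximal interval of existence is bounded above. Our first lemma is a bound of Keller--Osserman type \cite{Ke,Os}.

\begin{lemma}[Universal bound]\label{l:KO}
If $u$ solves \eqref{e:ode} on $[y_0-1,y_0+1]$, then
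\[
u(y_0)^2\leq M(y_0):=8+2|c|+\max\{q(y_0+1),0\}.
\]
In particular, a solution blows up if $h$ is bounded below by a positive constant to the right of some point.
\end{lemma}
\begin{proof}
Let $K>\sqrt{M(y_0)}$, $s=y-y_0$, and $\Phi=K/(1-s^2)$. For $|s|<1$,
\[
\Phi''-c\Phi'+q\Phi-\Phi^3\leq K(1-s^2)^{-3}\bigl(M(y_0)-K^2\bigr)<0.
\]
Suppose that $u/\Phi$ has a maximum $\lambda\geq1$. It is attained in $|s|<1$, and at that point
\[
0=u''-cu'+qu-u^3\leq\lambda(\Phi''-c\Phi'+q\Phi-\lambda^2\Phi^3)<0,
\]
a contradiction. The same holds for $-u$, so $|u(y_0)|<K$. The last statement follows because $M$ grows at most linearly, while a positive lower bound on $h$ forces exponential growth.
\end{proof}

The linear equation $\psi''-c\psi'+q\psi=0$ has a solution with $\psi(0)=1$ that is bounded on $(-\infty,0]$. One obtains it as a limit of the solutions with $\psi_n(-n)=0$ and $\psi_n(0)=1$, which take values in $[0,1]$ on $[-n,0]$ by the maximum principle.

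\begin{lemma}[The shooting family]\label{l:fam}
The solutions of \eqref{e:ode} that are defined near $y=-\infty$ form a family $u(\cdot;\alpha)$, smooth in $\alpha\in\R$ and characterized by $u/\psi\to\alpha$ as $y\to-\infty$. The family is odd in $\alpha$, and $u(\cdot;\alpha)/\alpha\to\psi$ in $C^1_{\rm loc}$ as $\alpha\to0$. Let $\alpha>0$ and $\phi=\partial_\alpha u$. At all points $y\leq0$ where $u$ is defined,
\begin{equation}\label{e:hlow}
u\geq\alpha\psi>0,\qquad h>0,\qquad h\geq\tfrac c2+\sqrt{\tfrac{c^2}4-q}.
\end{equation}
As $y\to-\infty$, we have $\phi/u\to1/\alpha$, and $u$ and $\rho^{1/2}(u,u',u'',\phi,\phi')$ decay exponentially.
\end{lemma}
\begin{proof}
Let $u\not\equiv0$ be a solution on $(-\infty,y_1]$ with $y_1\leq0$. It is bounded by Lemma \ref{l:KO}, and $(\rho uu')'=\rho(u'^2+(m-q)m)>0$. Suppose that $uu'\leq0$ at some point. Then $uu'<0$ to the left of that point, so $|u|$ has a positive limit at $-\infty$. Thus $(u'-cu)'=(m-q)u$ stays away from zero, and $|u'|\to\infty$. This contradicts boundedness, so $uu'>0$ and $h>0$.

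Put $\lambda_\pm=c/2\pm\sqrt{c^2/4-q}$. For $y<0$ we have $\lambda_-<0<\lambda_+$, and both $|\lambda_\pm|$ grow as $y$ decreases. By \eqref{e:hw}, $h'\geq(\lambda_+-h)(h-\lambda_-)$. If $h<\lambda_+$ at some $y_2<0$, it follows that $h'\geq(\lambda_+-h)(y_2)\,|\lambda_-(y_2)|>0$ on $(-\infty,y_2]$, which contradicts $h>0$. Hence $h\geq\lambda_+$. The same arguments apply to $\psi$.

Consequently $|u|$, $\psi$, $\rho^{1/2}|u|$, and $\rho^{1/2}\psi$ are increasing and decay exponentially at $-\infty$. Since $|w''|\leq C(1+|y|)|w|$, the first two derivatives of $w$ decay exponentially as well, and likewise for $\rho^{1/2}\psi$. The ratio $W=u/\psi$ satisfies $(\rho\psi^2W')'=\rho\psi u^3$ and $\rho\psi^2W'\to0$. Therefore
\[
0<\frac{W'}{W}=\frac{1}{\rho\psi u}\int_{-\infty}^y\rho\psi u^3\leq\int_{-\infty}^yu^2 .
\]
The right-hand side is integrable at $-\infty$, so $W$ has a limit $\alpha\neq0$ and $|W|\geq|\alpha|$. Integrating twice gives
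\[
W(y)=\alpha+\int_{-\infty}^y(\rho\psi^4)(s)\left(\int_s^y\frac{\rmd r}{(\rho\psi^2)(r)}\right)W(s)^3\,\rmd s.
\]
For $s\leq y\leq-1$ the kernel is at most $C\psi(s)^2$, which is integrable. For $\alpha$ in a bounded set and $L$ large, this equation is therefore a contraction on a ball in $L^\infty(-\infty,-L)$. This gives existence, uniqueness, and smooth dependence on $\alpha$. It also gives $\partial_\alpha W\to1$ at $-\infty$, and $\partial_\alpha W\equiv1$ at $\alpha=0$. The decay of $\rho^{1/2}\phi'$ follows from the linearized equation, as for $w'$.
\end{proof}

The quantity
\begin{equation}\label{e:Ddef}
D=u'^2-uu''=u'^2-cuu'+m(q-m)
\end{equation}
measures log-concavity, since $D=-mh'$ wherever $u\neq0$. Differentiating and using $u'''=cu''-q'u-qu'+3u^2u'$, we find
\begin{equation}\label{e:D}
D'=cD+m(q'-m').
\end{equation}

\begin{lemma}[Log-concavity or blow-up]\label{l:esc}
Let $u\not\equiv0$, and suppose that $D(y_1)=0$ and $D'(y_1)\leq0$ at some $y_1\geq0$. Then $u$ has no zero to the right of $y_1$, and it blows up.
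\end{lemma}
\begin{proof}
We have $u(y_1)\neq0$, since $D=u'^2>0$ at a zero of $u$. By \eqref{e:D}, $m'\geq q'>0$ at $y_1$. At any point $y\geq0$ where $D\leq0$ and $m'>0$,
\[
m''=2h'm+2hm'>0\geq q''.
\]
Hence $m'>q'$ immediately to the right of $y_1$. As long as $m'>q'$, we have $(\rho D)'<0$, so $D<0$ and $m'-q'$ is increasing. Thus $m'>q'$ and $D<0$ persist, and $h\geq h(y_1)>0$ to the right of $y_1$. Lemma \ref{l:KO} gives blow-up.
\end{proof}

\begin{lemma}[Approach to the bifurcated branch]\label{l:asy}
Let $u$ be a stationary solution with $uu'>0$ for all large $y$. Then $D>0$ for large $y$, and $D/m\to0$ and $m-q\to0$ as $y\to\infty$. In particular, $u$ or $-u$ is a front.
\end{lemma}
\begin{proof}
If $D\leq0$ for all large $y$, then $h$ is eventually positive and nondecreasing, which Lemma \ref{l:KO} excludes. So $D>0$ at some large $y$, and $D$ stays positive by Lemma \ref{l:esc}. Then $h$ decreases, and its limit is zero by Lemma \ref{l:KO}. The function $d=D/m=-h'$ is positive and integrable at $+\infty$, and
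\[
d'=(c-2h)d+q'-m'\leq C(1+d).
\]
If $d(y)\geq\delta>0$ at a large $y$, this inequality gives $d\geq\delta/2$ on an interval to the left of $y$ whose length depends only on $\delta$ and $C$. Integrability thus forces $d\to0$. Finally, $m-q=h^2-ch-d\to0$ by \eqref{e:hw}, and $u\to0$ at $y=-\infty$ by Lemma \ref{l:fam}.
\end{proof}

\section{The linearization at sign-changing solutions}\label{s:3}

In this section we carry out step 2. Let $u=u(\cdot;\alpha)$ with $\alpha>0$, and let $\phi=\partial_\alpha u$. With $L=\partial_y^2-c\partial_y+q-3m$, we have
\[
L\phi=0,\qquad Lu=-2u^3,\qquad Lu'=-q'u.
\]
The weighted Wronskians
\[
A=\rho(u\phi'-u'\phi),\qquad B=\rho(u'\phi'-u''\phi)
\]
vanish at $-\infty$ by Lemma \ref{l:fam}. They satisfy
\begin{equation}\label{e:AB}
A'=2m\,\rho u\phi,\qquad B'=q'\rho u\phi,\qquad 2D\,\rho u\phi=2mB-m'A,
\end{equation}
where the last identity is $uB-u'A=\rho D\phi$ multiplied by $2u$. The ratio $\eta=\phi/u$ satisfies $\eta'=A/(\rho m)$ and $\eta(-\infty)=1/\alpha$. Together with the first identity in \eqref{e:AB}, this shows that for every $c$
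\begin{equation}\label{e:first}
A>0,\qquad\eta>0,\qquad\eta'>0\qquad\text{to the left of the first zero of }u,
\end{equation}
and on the whole interval of existence if $u$ has no zero. Our goal is to keep $A$ positive past every zero.

For the rest of the section we assume that $c>0$. We also assume that either $u$ has a zero $b$, in which case we set $I=(-\infty,b]$, or $u$ is a stationary solution, in which case we may take $I=\R$.

\begin{lemma}[Log-concavity]\label{l:tau}
There is a first point $\tau$ at which $h=c/2$. It is positive, it lies to the left of all zeros of $u$, and $D>0$ on $I\cap[\tau,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{e:hlow}, $h>c/2$ for $y\leq0$. If $u$ has a zero, then $h\to-\infty$ at the first one. Otherwise $u$ is a stationary solution, and $h$ cannot stay above $c/2$ by Lemma \ref{l:KO}. So $\tau$ exists and $h'(\tau)\leq0$. If $h'(\tau)=0$, then $h''(\tau)\geq0$, so that $D(\tau)=0$ and $D'(\tau)\leq0$. Lemma \ref{l:esc} excludes this. The same lemma excludes a first zero of $D$ in $I\cap(\tau,\infty)$.
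\end{proof}

Wherever $D>0$ we define $R=\sqrt{m^2+2D}$. By \eqref{e:D},
\begin{equation}\label{e:R}
R>m,\qquad R^2-m^2=2D,\qquad RR'=cD+q'm>0.
\end{equation}
The key quantity is
\begin{equation}\label{e:N}
N=B-\frac{q'}{R+m}\,A.
\end{equation}

\begin{lemma}[Monotonicity formula]\label{l:N}
Wherever $D>0$,
\begin{equation}\label{e:Nprime}
N'=q'\,\frac{2mB+R'A}{(R+m)^2}-\frac{q''A}{R+m}.
\end{equation}
\end{lemma}
\begin{proof}
By the first two identities in \eqref{e:AB},
\[
N'=q'\rho u\phi\,\frac{R-m}{R+m}+\frac{q'(R'+m')A}{(R+m)^2}-\frac{q''A}{R+m}.
\]
Since $(R-m)(R+m)=2D$, the third identity in \eqref{e:AB} shows that the first term equals $q'(2mB-m'A)/(R+m)^2$. The terms containing $m'$ cancel.
\end{proof}

The right-hand side of \eqref{e:Nprime} has a good sign only where the ramp is concave. The next lemma takes us past the region $y<0$, where it need not be.

\begin{lemma}[Entering the cone]\label{l:start}
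We have $N(\tau)>0$.
\end{lemma}
\begin{proof}
Put $\omega=w/w(\tau)$ and $\kappa=\sqrt{q(\tau)}$. On $(-\infty,\tau)$ we have $\omega'>0$ and $m/m(\tau)=\omega^2\rme^{c(y-\tau)}\leq\omega^2$. Also $\omega(\tau)=1$ and $\omega'(\tau)=0$. By (H), $q'\geq q'(\tau)\mathbf 1_{[-\tau,\tau]}$. Using $R>m$, \eqref{e:AB}, and \eqref{e:first}, we obtain
\begin{align*}
N(\tau)&\geq B(\tau)-\frac{q'(\tau)}{2m(\tau)}A(\tau)=\int_{-\infty}^\tau\rho u\phi\left(q'-q'(\tau)\frac{m}{m(\tau)}\right)\rmd y\\
&\geq q'(\tau)w(\tau)^2\int_{-\infty}^\tau\eta\,\omega^2\left(\mathbf 1_{[-\tau,\tau]}-\omega^2\right)\rmd y.
\end{align*}
The last integrand is negative for $y<-\tau$ and nonnegative for $y>-\tau$, and $\eta$ is positive and increasing. Replacing $\eta$ by $\eta(-\tau)$ can therefore only decrease the integral. It remains to prove that
\begin{equation}\label{e:goal}
\int_{-\tau}^\tau\omega^2(1-\omega^2)\,\rmd y>\int_{-\infty}^{-\tau}\omega^4\,\rmd y.
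\end{equation}
By \eqref{e:hw}, $\omega''\geq-\kappa^2\omega$ for $y\leq\tau$. So $\omega'^2+\kappa^2\omega^2$ is nondecreasing there, which gives $\omega'\leq\kappa\sqrt{1-\omega^2}$. For $y\leq-\tau$, \eqref{e:hlow} and \eqref{e:q} give
\[
\omega'/\omega=h-c/2\geq\sqrt{-q(-\tau)}\geq\kappa.
\]
Comparing the two bounds at $y=-\tau$ yields $\omega(-\tau)^2\leq1/2$. The right-hand side of \eqref{e:goal} is thus at most $\omega(-\tau)^4/(4\kappa)\leq1/(16\kappa)$. Taking $\omega$ as the variable of integration, we see that the left-hand side is at least
\[
\frac1\kappa\int_{1/\sqrt2}^1\omega^2\sqrt{1-\omega^2}\,\rmd\omega=\frac{\pi}{32\kappa}>\frac1{16\kappa}.\qedhere
\]
\end{proof}

\begin{lemma}[Invariance of the cone]\label{l:cone}
We have $A>0$ on $I$, and $B\geq N(\tau)>0$ on $I\cap[\tau,\infty)$. Moreover, the $j$-th zero $z_j(\alpha)$ of $u(\cdot;\alpha)$, counted in increasing $y$, satisfies $\rmd z_j/\rmd\alpha>0$ whenever it exists.
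\end{lemma}
\begin{proof}
We have $A>0$ on $(-\infty,\tau]$ by \eqref{e:first}, and $N(\tau)>0$. Let $[\tau,y_1]\subset I$ be such that $A>0$ and $N>0$ on $[\tau,y_1)$. On this interval $B>N>0$. By \eqref{e:q}, \eqref{e:R}, and \eqref{e:Nprime}, $N$ is nondecreasing there, so $N(y_1)\geq N(\tau)$. By \eqref{e:AB},
\[
A'=\frac{2m^2B-mm'A}{D}\geq-\frac{mm'}{D}\,A.
\]
Since $D>0$ on $[\tau,y_1]$, this gives $A(y_1)>0$. Hence neither $A$ nor $N$ has a first zero in $I\cap[\tau,\infty)$, and the first statement follows.

At a zero of $u$ we have $A=-\rho u'\phi$. Taking $b=z_j$, we find $\rmd z_j/\rmd\alpha=-\phi/u'=A/(\rho u'^2)>0$.
\end{proof}

\begin{lemma}[Transversality]\label{l:trans}
Suppose that $u$ or $-u$ is a front with $k$ zeros. Then $\phi$ has exactly $k$ zeros, and $\rho\phi^2\to\infty$ as $y\to\infty$. Moreover, $u(\cdot;\tilde\alpha)$ has at least $k+1$ zeros for all $\tilde\alpha<\alpha$ sufficiently close to $\alpha$.
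\end{lemma}
\begin{proof}
By Lemma \ref{l:cone}, $\eta$ is strictly increasing on every nodal interval of $u$, and $u'\phi<0$ at every zero $z$ of $u$. Thus $\eta\to+\infty$ as $y\uparrow z$, and $\eta\to-\infty$ as $y\downarrow z$. So $\phi$ has no zero in the first nodal interval, and it has exactly one in each bounded nodal interval.

Suppose that $k\geq1$ and that $\eta<0$ on the whole last nodal interval. Then $\eta$ is bounded at $+\infty$. So $u$ and $\phi$ grow at most polynomially, and by their equations so do $u'$, $u''$, and $\phi'$. Since $c>0$, this gives $B\to0$, which contradicts Lemma \ref{l:cone}. Hence $\eta>0$ for large $y$, and $\phi$ has exactly $k$ zeros. For large $y$ the function $A$ is then positive and increasing, so $\eta'=A/(\rho m)\geq\rme^{cy}/(Cy)$. It follows that $\rho\phi^2=\rho m\eta^2\to\infty$.

Now fix $y_1$ beyond the zeros of $u$ with $\eta(y_1)>0$, and recall that $\eta'(y_1)>0$. For $\tilde\alpha$ slightly smaller than $\alpha$, the solution $u(\cdot;\tilde\alpha)$ has $k$ zeros to the left of $y_1$, and $U=u(\cdot;\tilde\alpha)/u$ satisfies $0<U(y_1)<1$ and $U'(y_1)<0$. By \eqref{e:U}, $\rho mU'$ stays below its negative value at $y_1$ as long as $U>0$. Since $\int^\infty\rmd y/(\rho m)=\infty$, the function $U$ reaches zero.
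\end{proof}

\section{The monotone front, and the cases \texorpdfstring{$c\leq0$ and $c\geq c_*$}{c<=0 and c>=c*}}\label{s:4}

We turn to step 3. For the linear ramp, the existence of the monotone front is proved in \cite{GKS}. The following shooting argument covers all ramps that satisfy (H).

\begin{lemma}[The monotone front]\label{l:mono}
Let $c<c_*$. There is $\alpha_0>0$ such that $u_0=u(\cdot;\alpha_0)$ is a front with $u_0'>0$. For $\alpha>\alpha_0$, the solution $u(\cdot;\alpha)$ is positive and blows up. For $0<\alpha<\alpha_0$, if $|u(\cdot;\alpha)|$ reaches $u_0$ at some point, then $u(\cdot;\alpha)$ has no zero to the right of that point, and it blows up.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the open set of those $\alpha>0$ for which $u'<0$ somewhere. It contains all small $\alpha$, because $\psi'<0$ somewhere. Indeed, if $|c|<c_*$, then $\rho^{1/2}\psi$ oscillates by Sturm comparison. If $c\leq0$ and $\psi'\geq0$ everywhere, then the nonnegative function $\psi'-c\psi$ would have derivative $-q\psi\leq-q(1)\psi(1)<0$ on $[1,\infty)$, which is impossible.

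For $\alpha\in\mathcal C$, let $p>0$ be the first critical point of $u$. Since $u''(p)\leq0$, we have $u^2\leq q(p)$ on $(-\infty,p]$. We use this bound for $p-1<y\leq p$, and Lemma \ref{l:KO} for $y\leq p-1$, to get $u^2\leq M$ on $(-\infty,p]$. In particular $\alpha^2\leq u(0)^2\leq M(0)$, so $\alpha_0=\sup\mathcal C$ is finite.

Since $\alpha_0\notin\mathcal C$, we have $u_0'\geq0$. At a zero of $u_0'$ we would have $u_0''=0$ and $u_0'''=-q'u_0<0$, which is incompatible with $u_0'\geq0$. So $u_0'>0$. For any $y$ at which $u_0$ is defined, all $\alpha\in\mathcal C$ close to $\alpha_0$ therefore have $p>y$. Hence $u_0^2\leq M$ and $u_0$ is global. It is a front by Lemma \ref{l:asy}.

Now let $U=u(\cdot;\alpha)/u_0$. It satisfies \eqref{e:U} with $v=u_0$, and $U\to\alpha/\alpha_0$ and $\rho u_0^2U'\to0$ at $-\infty$. If $\alpha>\alpha_0$, then $U>1$ and $U'>0$ near $-\infty$. If $\alpha<\alpha_0$ and $|U|$ reaches $1$, then $UU'>0$ at the first such point, by uniqueness for the initial value problem. In both cases \eqref{e:U} shows that $|U|$ is increasing and larger than $1$ from then on. In particular $uu'>0$ from then on. If $u$ were global, Lemma \ref{l:asy} would give $|U|\to1$, a contradiction.
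\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(ii) and (iii)]
By Lemma \ref{l:fam} and symmetry, it suffices to consider $u(\cdot;\alpha)$ with $\alpha>0$.

Let $c\leq0$. Values $\alpha>\alpha_0$ lead to blow-up, so let $a=\alpha/\alpha_0<1$ and $U=u/u_0$. By \eqref{e:U},
\[
E=\frac{U'^2}{2u_0^2}+\frac{U^2}2-\frac{U^4}4\qquad\text{satisfies}\qquad E'=\left(c-\frac{3u_0'}{u_0}\right)\frac{U'^2}{u_0^2}\leq0.
\]
Near $-\infty$, \eqref{e:U} and \eqref{e:hlow} give $|U'|\leq C\int_{-\infty}^yu_0^2\leq Cu_0^2$. Hence $E\leq E(-\infty)=a^2/2-a^4/4$. The function $U^2/2-U^4/4$ is increasing in $|U|\in[0,1]$, so by continuity $|U|\leq a$ throughout. Thus $u$ is global, and it is not a front. This proves (ii).

Let $c\geq c_*$. By \eqref{e:hw}, $w''>0$ as long as $w>0$. Hence $w'>0$, that is $h>c/2$, throughout. By Lemma \ref{l:KO}, $u$ blows up. This proves (iii).
\end{proof}

\section{Existence and uniqueness for \texorpdfstring{$0<c<c_*$}{0<c<c*}: counting zeros}\label{s:5}

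We now carry out steps 4 and 5, assuming $c>0$. The function $R$ from \eqref{e:R} serves as an energy, and $q$ as the height of the barrier that an oscillating solution must stay below. Indeed, at a critical point of $u$ with $D>0$, \eqref{e:Ddef} gives $q>m$ and $R^2=q^2-(q-m)^2$. Therefore
\begin{equation}\label{e:crit}
R<q\qquad\text{at every critical point of $u$ at which }D>0.
\end{equation}
With $\sigma=u/\sqrt R\in(-1,1)$, the formula for $R'$ in \eqref{e:R} becomes
\begin{equation}\label{e:Rs}
R'=\tfrac c2R(1-\sigma^4)+q'\sigma^2.
\end{equation}

\begin{lemma}[Energy gain]\label{l:gain}
For $c,r>0$ there is $\delta=\delta(c,r)>0$, the same for all ramps satisfying \emph{(H)}, with the following property. Let $u$ be a solution with $D>0$ on $[y_1,y_2]\subset[0,\infty)$, and suppose that $R(y_1)\geq r$ and $cR(y_1)\geq4q'(y_1)$. Then $R-q$ is increasing on $[y_1,y_2]$. If in addition $R(y_2)\leq q(y_2)$, then
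\begin{equation}\label{e:gain}
\delta\int_{y_1}^{y_2}(1-\sigma^2)(1+|\sigma'|)\,\rmd y\leq q(y_1)-R(y_1).
\end{equation}
\end{lemma}
\begin{proof}
Since $R$ increases and $q'$ does not, we have $R\geq r$ and $cR\geq4q'$ on the whole interval. By \eqref{e:Rs},
\begin{equation}\label{e:Rq}
(R-q)'=(1-\sigma^2)\left(\tfrac c2R(1+\sigma^2)-q'\right)\geq\tfrac c4R(1-\sigma^2)>0.
\end{equation}
If $R(y_2)\leq q(y_2)$, then $m<R\leq q$ throughout. Now \eqref{e:Ddef} gives $u'^2-c|u||u'|\leq D\leq R^2/2$, so that $|u'|\leq c|u|+R$. Also $0<R'\leq cR$ by \eqref{e:Rs}. Hence
\[
1+|\sigma'|\leq1+\frac{|u'|}{\sqrt R}+\frac{R'}{2R}\leq1+2c+\sqrt R\leq KR,\qquad K=\frac{1+2c}{r}+\frac1{\sqrt r}.
\]
Integrating \eqref{e:Rq} gives \eqref{e:gain} with $\delta=c/(4K)$.
\end{proof}

\begin{lemma}[Finitely many zeros]\label{l:fin}
Let $u\not\equiv0$ be a stationary solution. Then $u$ has finitely many zeros, and $u$ or $-u$ is a front. For all large $y$ we have $D>0$, $cR>4q'$, and $R<q$. Moreover, $R-q\to0$ and $\sigma^2\to1$ as $y\to\infty$.
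\end{lemma}
\begin{proof}
By Lemma \ref{l:tau}, $D>0$ on $[\tau,\infty)$, and $R$ is increasing there. If $q'\to0$, then $cR>4q'$ for large $y$. Otherwise $q'$ is bounded below on $[0,\infty)$, and \eqref{e:Rs} gives $R'\geq\min\{cR/2,q'\}$. Then $R\to\infty$, and again $cR>4q'$ for large $y$.

Suppose that $u$ has infinitely many zeros. Then it has arbitrarily large critical points, and \eqref{e:crit} and \eqref{e:gain} give $\int^\infty(1-\sigma^2)(1+|\sigma'|)\,\rmd y<\infty$. Thus $\sigma-\sigma^3/3$ has finite total variation, so $\sigma$ has a limit. Since $1-\sigma^2$ is integrable, this limit is $\pm1$. This contradicts the existence of arbitrarily large zeros.

On the last nodal interval, $h$ is initially positive. Suppose that it has a first zero $p$ there. Then $p>\tau$, so $D(p)>0$ and $m(p)<q(p)$. To the right of $p$, the function $h$ is negative and $m$ decreases, so \eqref{e:hw} gives $h'\leq-h^2$. Then $h$ reaches $-\infty$ at a finite point, which is impossible on the last nodal interval. Hence $h>0$ there, and Lemma \ref{l:asy} applies. Since $m<R\leq m+D/m$, we get $R-q\to0$ and $\sigma^2\to1$. Finally, $R-q$ is eventually increasing by Lemma \ref{l:gain}, so it is eventually negative.
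\end{proof}

The next lemma limits the number of zeros that can enter from infinity. We allow the ramp to vary, for use in Section \ref{s:6}.

\begin{lemma}[Zeros near infinity]\label{l:one}
Let $u\not\equiv0$ be a stationary solution. There is $y_1>0$, beyond all zeros of $u$, with the following property. Let $\tilde u$ solve \eqref{e:ode} with the same $c$ and with a ramp $\tilde q$ satisfying \emph{(H)}. If $(\tilde u,\tilde u',\tilde q,\tilde q')(y_1)$ is sufficiently close to $(u,u',q,q')(y_1)$, then $\tilde u$ has at most one zero to the right of $y_1$. It has none if it is a stationary solution.
\end{lemma}
\begin{proof}
Fix $r>0$ such that $R>r$ for large $y$, and let $\delta=\delta(c,r)$. By Lemma \ref{l:fin}, we can choose $y_1$ beyond all zeros of $u$ so that
\[
D>0,\qquad R>r,\qquad cR>4q',\qquad|\sigma|>\tfrac12,\qquad q-R<\delta/3\qquad\text{at }y_1.
\]
These inequalities persist for $\tilde u$ and $\tilde q$.

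Suppose that $\tilde u$ has two zeros to the right of $y_1$, and let $y_2$ be a critical point between them. Then $\tilde D>0$ on $[y_1,y_2]$ by Lemma \ref{l:esc}, and $\tilde R(y_2)<\tilde q(y_2)$ by \eqref{e:crit}. If instead $\tilde u$ is a stationary solution with a zero to the right of $y_1$, the same two facts hold for all large $y_2$, by Lemmas \ref{l:esc} and \ref{l:fin}. In both cases $\tilde\sigma$ vanishes somewhere in $[y_1,y_2]$, and \eqref{e:gain} gives
\[
\tfrac{11}{24}\,\delta=\delta\int_0^{1/2}(1-s^2)\,\rmd s<\tfrac13\,\delta,
\]
a contradiction.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem \ref{t:1}(i)]
For $k\geq0$ let
\[
S_k=\{\alpha>0:\ u(\cdot;\alpha)\text{ has at least $k+1$ zeros}\}.
\]
This set is open. It contains all small $\alpha$, since $\psi$ oscillates when $0<c<c_*$, and it is contained in $(0,\alpha_0)$ by Lemma \ref{l:mono}.

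\emph{The set $S_k$ is an interval.} Let $\beta>0$ be a boundary point of $S_k$. We claim that
\begin{equation}\label{e:escape}
z_{k+1}(\alpha)\to\infty\qquad\text{as }\alpha\to\beta,\ \alpha\in S_k.
\end{equation}
Suppose instead that $z_{k+1}(\alpha)\to z<\infty$ along a sequence. By Lemma \ref{l:mono}, $|u(\cdot;\alpha)|\leq u_0$ up to $z_{k+1}(\alpha)$. Hence $u(\cdot;\beta)$ is bounded to the left of $z$, and it exists beyond $z$. The convergence is in $C^1$ and the zeros of the limit are simple, so $u(\cdot;\beta)$ has at least $k+1$ zeros. Then $\beta\in S_k$, which is impossible for a boundary point of an open set. This proves \eqref{e:escape}.

By Lemma \ref{l:cone}, $z_{k+1}$ is increasing on each component of $S_k$. In view of \eqref{e:escape}, no component has a positive left endpoint. Hence $S_k=(0,\beta_k)$ for some $\beta_k\leq\alpha_0$.

\emph{Existence.} By \eqref{e:escape} and the bound by $u_0$, the solution $u(\cdot;\beta_k)$ is global. It has $j\leq k$ zeros, since $\beta_k\notin S_k$. By Lemma \ref{l:one}, $u(\cdot;\alpha)$ has at most $j+1$ zeros for $\alpha$ near $\beta_k$. Such values of $\alpha$ include points of $S_k$, so $j=k$. By Lemma \ref{l:fin}, $u_k=(-1)^ku(\cdot;\beta_k)$ is a front.

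\emph{Uniqueness.} By Lemma \ref{l:fam}, every nonzero stationary solution equals $\pm u(\cdot;\alpha)$ for some $\alpha>0$. By Lemma \ref{l:fin}, it has a finite number $k$ of zeros and is a front up to sign. Since $\alpha\notin S_k$, we have $\alpha\geq\beta_k$. By Lemma \ref{l:trans}, all slightly smaller values lie in $S_k$, so $\alpha\leq\beta_k$. Thus the solution is $\pm u_k$. In particular $\beta_0=\alpha_0$, so the two uses of the name $u_0$ agree.
\end{proof}

\section{Qualitative properties and a counterexample}\label{s:6}

\begin{proof}[Proof of Proposition \ref{p:1}]
(A) We use the Sturm oscillation theorem in the following form; see \cite{GST}. Let $V$ be continuous and bounded below, and let $\chi\not\equiv0$ solve $-\chi''+V\chi=0$ and be square integrable near $-\infty$. Then the rank of the spectral projection of $-\partial_y^2+V$ on $L^2(\R)$ onto $(-\infty,0)$ equals the number of zeros of $\chi$.

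Multiplication by $\rho^{1/2}$ conjugates $-\mathcal L_k$ to $-\partial_y^2+V$, where $V=c^2/4-q+3u_k^2$. Since $\liminf_{|y|\to\infty}V>0$, the essential spectrum is positive and bounded away from zero. Moreover, eigenvalues are simple, because solutions that are square integrable near $-\infty$ are unique up to a factor. Take $\chi=\rho^{1/2}\phi$, which decays at $-\infty$. If $c>0$, then Lemma \ref{l:trans} shows that $\chi$ has $k$ zeros and that $\chi\notin L^2$. If $c\leq0$, then \eqref{e:first} gives $\phi\geq u_0/\alpha_0$, with the same conclusion for $k=0$. So zero is not in the spectrum, and $-\mathcal L_k$ has exactly $k$ negative eigenvalues.

(B) This follows from Lemmas \ref{l:mono} and \ref{l:tau}.

(C) Since $\beta_k\in S_{k-1}$, the sequence $\beta_k$ is strictly decreasing. By Lemma \ref{l:cone}, so is $z_j(\beta_k)$ for $k\geq j$. As $\alpha\to0$, the zero $z_j(\alpha)$ decreases to the $j$-th zero of $\psi$. If $\beta=\lim\beta_k$ were positive, it would lie in every $S_k$, and $z_j(\beta)$ would tend to infinity with $j$. Then $u(\cdot;\beta)$ would be a stationary solution with infinitely many zeros, contrary to Lemma \ref{l:fin}. Hence $\beta_k\to0$. For $\mu=-x$, the function $\psi$ is a multiple of $\rme^{-cx/2}\mathrm{Ai}(x+c^2/4)$, and (C) follows on returning to $x=-y$.

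(D) The rescaled fronts $v_\eps$ solve \eqref{e:ode} with speed $c$ and ramp $q_\eps(y)=\eps^{-2/3}\tanh(\eps^{2/3}y)$. These ramps satisfy (H), and they converge to $y$ in $C^1_{\rm loc}$. By Lemma \ref{l:KO}, every sequence $\eps\to0$ has a subsequence along which $v_\eps$ converges in $C^2_{\rm loc}$ to a stationary solution $v$ for the linear ramp. It suffices to show that $v=u_k^{\rm lin}$.

If $v\equiv0$, then a further subsequence of $v_\eps/|(v_\eps(0),v_\eps'(0))|$ converges in $C^1_{\rm loc}$ to a nonzero solution of $f''-cf'+yf=0$. This solution has infinitely many simple zeros, whereas $v_\eps$ has only $k$. So $v\not\equiv0$.

If $k=0$, then $v>0$ and $v'\geq0$. As in the proof of Lemma \ref{l:mono}, $v'>0$ and $v$ is a front, so $v=u_0^{\rm lin}$. If $c>0$, then $v=\pm u_j^{\rm lin}$ for some $j$, and we take $y_1$ from Lemma \ref{l:one}. For small $\eps$, the front $v_\eps$ has no zero in $y\leq0$, exactly $j$ zeros in $[0,y_1]$, and none beyond $y_1$. Hence $j=k$ and $v_\eps(y_1)>0$, so $v=u_k^{\rm lin}$.
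\end{proof}

\begin{proof}[Proof of Proposition \ref{p:2}]
Start with $q=\tanh y$ and $c=1$, and fix $\alpha'\in(\beta_1,\beta_0)$. By Section \ref{s:5}, $u(\cdot;\alpha')$ has exactly one zero and blows up at some point $Y$. By \eqref{e:escape}, there is $\alpha''\in(\alpha',\beta_0)$ with $z:=z_1(\alpha'')>Y$. Choose $\ell>0$ so small that the solution of
\[
f''-f'=f^3,\qquad f(z)=0,\qquad f'(z)=|u'(z;\alpha'')|
\]
stays below $1$ on $[z,z+2\ell]$. Put $\tilde q=q+K\theta$, where $K>5/4+\pi^2/\ell^2$ and $\theta$ is smooth and nondecreasing, with $\theta=0$ for $y\leq z$ and $\theta=1$ for $y\geq z+\ell$.

The shooting family $\tilde u(\cdot;\alpha)$ for $\tilde q$ agrees with $u(\cdot;\alpha)$ on $y\leq z$. So it has a first zero for each $\alpha\in(0,\alpha'']$, and for $\alpha=\alpha'$ it still blows up after exactly one zero. Suppose that $\tilde u(\cdot;\alpha'')$ has no zero in $(z,z+2\ell]$. Since $\tilde q\geq0$ there, comparison with $f$ gives $|\tilde u|\leq1$ on this interval. Sturm comparison in \eqref{e:hw} on $[z+\ell,z+2\ell]$ then forces a zero, a contradiction.

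Thus the open set $\tilde S_1$ of parameters with at least two zeros contains $\alpha''$ but not $\alpha'$. It also contains all small $\alpha>0$, since the linearized equation oscillates. It therefore has a boundary point in $(0,\alpha']$ and a boundary point in $[\alpha',\alpha'')$. Let $\beta$ be either of them. For $\alpha\in\tilde S_1$ we have $\tilde u^2\leq\sup\tilde q$ up to the second zero, because $\tilde u^2\leq\tilde q$ at local maxima of $|\tilde u|$. The argument for \eqref{e:escape} now shows that $v=\tilde u(\cdot;\beta)$ is global and bounded, with exactly one zero. In particular $\beta\neq\alpha'$, so the two boundary points are distinct.

It remains to see that $-v$ is a front. The bounded function $E=v'^2/2+\tilde qv^2/2-v^4/4$ satisfies $E(-\infty)=0$ and $E'=v'^2+\tilde q'v^2/2>0$. So $v'\in L^2$, and since $v''$ and $v'''$ are bounded, $v',v''\to0$ as $y\to\infty$. Hence $v$ converges to $0$ or to $-\sqrt{\tilde q(\infty)}$. The limit $0$ is excluded because $E(\infty)>0$.
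\end{proof}

\section{Conclusions}\label{s:7}

\subsection{Summary of the main results}

We have determined all stationary solutions of \eqref{e:pde} for every speed and every ramp satisfying (H). This covers the Painlev\'e-II equation with drift from \cite{GKS}, as well as the hyperbolic tangent ramp from \cite{GKSV} with no restriction on $\eps$. The structure of the solution set changes at $c=0$. For $c\leq0$ there is one front, which bounds a continuum of smaller solutions. For $0<c<c_*$ the continuum is replaced by a sequence of fronts, one for each number of zeros, and the number of zeros equals the Morse index. In particular, the monotone front is the only spectrally stable front.

\subsection{Discussion and future directions}

Proposition \ref{p:2} shows that monotonicity of the ramp does not suffice for uniqueness, but we do not claim that (H) is optimal. Concavity of $\mu$ on $x<0$ is used in Lemmas \ref{l:esc}, \ref{l:cone}, and \ref{l:gain}. The comparison between the slopes on the two sides of the origin is used only in Lemma \ref{l:start}, and we do not know whether it can be dropped. The convergence in Proposition \ref{p:1}(D) is local, and we have not obtained a rate.

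For $0<c<c_*$, the equilibria and their Morse indices are those that one would expect of a Chafee--Infante problem with infinitely many unstable modes at the origin. This suggests that $u_k$ is connected to $\pm u_j$ by heteroclinic orbits of \eqref{e:pde} exactly when $j<k$. We have not proved this. Such orbits would describe how kinks behind the quench annihilate or are carried away by the drift.

\end{document}
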